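\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\link}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{center}
{\bf\large Heteroclinic Connections between Lyapunov Orbits in the
Sun--Jupiter--Oterma System -- A Shorter Proof from Fewer Computations}

\vskip 0.4cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For the planar circular restricted three-body problem with $C=3.03$ and
$\mu=0.0009537$, Wilczak and Zgliczy\'nski proved that two Lyapunov orbits are
joined by a homo- and heteroclinic chain carrying symbolic dynamics on four
symbols. This note derives their theorems, at full strength, from a proper subset
of their interval computations, by means of one fixed point argument and one
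inequality. The remaining computations are quoted, so the proof is neither
computer-free nor independent of theirs.
\end{abstract}

\section{Introduction and statement of results}

Koon, Lo, Marsden and Ross \cite{KLMR} traced the rapid passages of the comet
\emph{Oterma} across the orbit of Jupiter to a chain of homo- and heteroclinic
orbits, which they found numerically. Wilczak and Zgliczy\'nski \cite{WZ} proved,
with interval arithmetic, that such a chain exists.

The aim of this note is a simpler proof of their result, and it is reached only in
part. \textbf{I have not found a proof independent of \cite{WZ}.} Three numerical
statements from that paper, Lemmas~\ref{lem:signs}, \ref{lem:dp} and
\ref{lem:chains} below, are quoted and have not been recomputed. They contain the
quantitative difficulty of the problem. Everything else is proved here, using only
standard facts about flows and the Schauder--Tychonoff fixed point theorem.

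In rotating coordinates the Sun, of mass $1-\mu$, is at $(-\mu,0)$ and Jupiter, of
mass $\mu$, is at $(1-\mu,0)$. Let $\rho_S$ and $\rho_J$ be the distances from the
comet to these bodies. The planar circular restricted three-body problem (PCR3BP) is
\begin{equation}\label{eq:pcr3bp}
\begin{gathered}
 \ddot x-2\dot y=\Omega_x,\qquad \ddot y+2\dot x=\Omega_y,\\
 \Omega=\frac{x^2+y^2}{2}+\frac{1-\mu}{\rho_S}+\frac{\mu}{\rho_J}+\frac{\mu(1-\mu)}{2}.
\end{gathered}
\end{equation}
The Jacobi integral $C=2\Omega-\dot x^2-\dot y^2$ is conserved. Throughout,
$\mu=0.0009537$ and $C=3.03$. The accessible part of the plane then consists of an
interior region around the Sun, a small region around Jupiter and an exterior
region. They are joined by necks at the libration points $L_1$ and $L_2$.

The two results to be proved are Theorems 1.1 and 1.2 of \cite{WZ}.

\begin{thm}\label{thm:main1}
At these parameter values the Jupiter region contains two periodic orbits, the
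Lyapunov orbits $L_1^*$ and $L_2^*$. There is a heteroclinic orbit from each of them
to the other. The orbit $L_1^*$ has a homoclinic orbit in the interior region, and
$L_2^*$ has one in the exterior region.
\end{thm}

\begin{thm}\label{thm:main2}
At these parameter values the PCR3BP has symbolic dynamics on the symbols
$S,L_1,L_2,X$. They stand for the interior region, neighborhoods of the two Lyapunov
orbits, and the exterior region.
\end{thm}

Theorem~\ref{thm:symb} is the precise form of Theorem~\ref{thm:main2}. As in
\cite{WZ}, an orbit is assigned to a region by explicit sets in which it crosses the
$x$-axis, and the sets used here are the same.

Stoffer and Kirchgraber \cite{SK} gave another computer assisted proof of the
connections, based on shadowing. I make no comparison with the amount of computation
there. Further homoclinic orbits were found in \cite{WZ2}, and Capi\'nski \cite{C}
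validated a transversal one at a nearby energy. Liu and Salom\~ao \cite{LS} obtain
homoclinic orbits without a computer, for sufficiently small $\mu$ and energies near
the critical ones. In their statement on heteroclinic orbits, the existence of one
such orbit is a hypothesis.

Section~\ref{sec:maps} introduces the Poincar\'e map. Sections~\ref{sec:top} and
\ref{sec:c1} contain the tools. The Lyapunov orbits are treated in
Section~\ref{sec:lyap}, and the two theorems are proved in Sections~\ref{sec:conn}
and \ref{sec:symb}. The numerical data are in Section~\ref{sec:num}.

There are two simplifications with respect to \cite{WZ}.
\begin{itemize}
\item Covering relations, backcovering relations and their degree theory give way to
a single relation, called a \emph{link}, which is preserved by time reversal. One
fixed point argument then produces periodic and nonperiodic orbits alike.
\item Six of the 25 covering relations verified by computer in \cite{WZ} are not
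needed, namely all those for the full return map. Inequality (\ref{eq:hyp}) replaces
them. It also replaces the fuzzy h-sets and the hyperbolicity theorems imported from
\cite{GZ}.
\end{itemize}

Most of the underlying ideas are not new. Links are a variant of the covering
relations of \cite{ZG}. The use of Brouwer's or Miranda's theorem for such relations
appears in \cite{BCGH,P}, and the truncation in the proof of
Theorem~\ref{thm:shadow} is the usual way to deduce Miranda's theorem from
Brouwer's. Exchanging the two directions under time reversal comes from \cite{A,WZ}.
Lemma~\ref{lem:local}(i) is a simple case of \cite[Theorem 3]{GZ}. That one of the
six relations can be avoided by symmetry is already visible in \cite{WZ2}.

\section{Properties of PCR3BP: Poincar\'e maps and symmetries}\label{sec:maps}

In this section the flow is reduced to a map. Let $\Theta_+$ and $\Theta_-$ be the
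parts of the level set $C=3.03$ on which $y=0$ and $\dot y>0$, respectively
$\dot y<0$. Both are transversal to the flow and have coordinates $(x,\dot x)$.

Let $T$ send a point of $\Theta_\pm$ to the next intersection of its trajectory with
$\{y=0\}$, whenever this intersection exists and lies in $\Theta_\mp$. Put $P=T^2$.
In \cite{WZ} these maps are called $P_{1/2,\pm}$ and $P_\pm$. They are smooth on
their domains.

If $(x(t),y(t))$ solves (\ref{eq:pcr3bp}), so does $(x(-t),-y(-t))$. Hence the
involution $R(x,\dot x)=(x,-\dot x)$ of $\Theta_\pm$ satisfies
\begin{equation}\label{eq:rev}
 T^k(z)=w\quad\Longrightarrow\quad T^k(Rw)=Rz\qquad(k\ge1).
\end{equation}

\section{Topological tools}\label{sec:top}

This section defines links and proves the three facts about them that are needed.
For $d>0$ write $[t]_d=\max(-d,\min(d,t))$.

\subsection{h-sets and links}

An \emph{h-set} is a parallelogram
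\[
 N=t(c,u,s)=\{c+\alpha u+\beta s:\ |\alpha|\le1,\ |\beta|\le1\}
\]
contained in $\Theta_+$ or in $\Theta_-$, together with its affine coordinates
$\alpha=\alpha_N$ (unstable) and $\beta=\beta_N$ (stable).

\begin{defn}\label{def:link}
There is a \emph{link} $N\link{k}M$ between two h-sets if there are continuous
functions $a,b:N\times M\to\RR$ such that
\begin{description}
\item[(L1)] $\alpha_N(z)\,a(z,w)>0$ whenever $|\alpha_N(z)|=1$;
\item[(L2)] $\beta_M(w)\,b(z,w)>0$ whenever $|\beta_M(w)|=1$;
\item[(L3)] if $a(z,w)=b(z,w)=0$, then $T^k(z)$ is defined and equals $w$.
\end{description}
\end{defn}

A change of sign of $u$ or $s$ is absorbed by a change of sign of $a$ or $b$. So
h-sets which differ only by these signs will be identified.

\begin{thm}\label{thm:shadow}
Suppose that $N_j\link{k_j}N_{j+1}$ for all $j\in\ZZ$. Then there are points
$z_j\in N_j$ with $T^{k_j}(z_j)=z_{j+1}$ for all $j$. If the sequence $(N_j,k_j)$
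has period $n$, the points can be chosen with $z_{j+n}=z_j$.
\end{thm}

\begin{proof}
Let $a_j,b_j$ be the functions of the $j$-th link, and let $(\alpha_j,\beta_j)$ be
the coordinates of $z_j\in N_j$. Define a map $\Phi$ of
$\prod_jN_j\cong([-1,1]^2)^{\ZZ}$ into itself by
\[
 \alpha_j\mapsto[\alpha_j-a_j(z_j,z_{j+1})]_1,\qquad
 \beta_j\mapsto[\beta_j-b_{j-1}(z_{j-1},z_j)]_1 .
\]
It is continuous in the product topology. By the Schauder--Tychonoff theorem, a
continuous self-map of a nonempty compact convex subset of a Hausdorff locally
convex space has a fixed point. Take a fixed point of $\Phi$.

If $\alpha_j=1$, then $a_j>0$ by (L1), so $\Phi$ would decrease $\alpha_j$. The value
$-1$ is excluded in the same way. Thus $|\alpha_j|<1$, and
$[\alpha_j-a_j]_1=\alpha_j$ forces $a_j=0$. Likewise (L2) gives $b_{j-1}=0$. Now
apply (L3).

In the periodic case choose $a_j,b_j$ periodically and restrict $\Phi$ to the
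$n$-periodic sequences. They form an invariant compact convex set.
\end{proof}

\subsection{Covering relations give links}

The computations in \cite{WZ} are expressed through the following notion. It is the
planar case of \cite[Definition 3.4]{WZ}. Let $Q=[-1,1]^2$.

\begin{defn}\label{def:cover}
Let $T$ be defined and continuous on $N$, with values in the section containing $M$.
Let $f=(f_1,f_2):Q\to\RR^2$ be this map in the coordinates of $N$ and $M$. One writes
$N\Rightarrow M$ if there is a homotopy $h_t:Q\to\RR^2$ such that $h_0=f$,
\[
 h_t(\{\pm1\}\times[-1,1])\cap Q=\emptyset,\qquad
 h_t(Q)\cap([-1,1]\times\{\pm1\})=\emptyset
\]
for all $t\in[0,1]$, and $h_1(\alpha,\beta)=(A(\alpha),0)$ with $A(-1)A(1)<0$.
\end{defn}

\begin{lem}\label{lem:cover}
If $N\Rightarrow M$, then $N\link{1}M$.
\end{lem}

\begin{proof}
The image of $N$ may wind around $M$, so the first step is to unwind it. By
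compactness there is $d>1$ such that the homotopy keeps the edges $\alpha=\pm1$ off
$Q_d=[-d,d]\times[-1,1]$ and keeps all of $Q$ off $E=[-d,d]\times\{\pm1\}$. Let
\[
 \pi:\RR^2\setminus E\to\RR/2d\ZZ
\]
be the first coordinate on $Q_d\setminus E$ and the constant $d$ outside $Q_d$. This
map is continuous, since $-d=d$ in $\RR/2d\ZZ$.

The function $\varphi_1=[A(\alpha)]_d$ is a lift of $\pi\circ h_1$. Extend it to a
continuous lift $\varphi_t:Q\to\RR$ of $\pi\circ h_t$. On the edges $\alpha=\pm1$ the
lift takes values in $d+2d\ZZ$, so there it is locally constant in $(t,\beta)$. With
$\sigma=\operatorname{sign}A(1)$ this gives
\[
 \varphi_0(\pm1,\beta)=\pm\sigma d .
\]

Consider the compact set $K=\{z\in Q:|\varphi_0(z)|\le1\}$. For $z\in K$ we have
$\pi(f(z))\neq d$. Hence $f(z)\in Q_d\setminus E$, $f_1(z)=\varphi_0(z)$ and
$|f_2(z)|<1$. Choose $e\in(0,1)$ with $|f_2|\le e$ on $K$, and put
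\[
 a(z,w)=\sigma\bigl(\varphi_0(z)-\alpha_M(w)\bigr),\qquad
 b(z,w)=\beta_M(w)-[f_2(z)]_e .
\]
Condition (L1) holds because $d>1$, and (L2) holds because $e<1$. If $a=0$, then
$z\in K$ and $f_1(z)=\alpha_M(w)$. If also $b=0$, then $f_2(z)=\beta_M(w)$. This
is (L3).
\end{proof}

\subsection{Action of $R$ on links}

For $N=t(c,u,s)$ put $RN=t(Rc,Rs,Ru)$. The map $R:N\to RN$ exchanges the two
coordinates, and $R(RN)=N$. If $Rc=c$ and $Ru=\pm s$, then $RN=N$, and $N$ is called
\emph{symmetric}.

\begin{lem}\label{lem:mirror}
If $N\link{k}M$, then $RM\link{k}RN$.
\end{lem}

\begin{proof}
For $(w,z)\in RM\times RN$ put $a'(w,z)=b(Rz,Rw)$ and $b'(w,z)=a(Rz,Rw)$. Conditions
(L1) and (L2) are exchanged, and (L3) follows from (\ref{eq:rev}).
\end{proof}

\section{$C^1$ tools}\label{sec:c1}

In this section all the local dynamics is derived from one inequality. Fix a point
$L=RL$ of $\Theta_\pm$ and a number $\kappa>0$. Introduce coordinates $(p,q)$ and a
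norm by
\[
 z=L+p\,(1,\kappa)+q\,(1,-\kappa),\qquad \|z\|=\max(|p|,|q|).
\]
Then $R$ exchanges $p$ and $q$. Denote by $B(p_0,q_0;k,l)$ the h-set with unstable
coordinate $(p-p_0)/k$ and stable coordinate $(q-q_0)/l$. Thus
$RB(p_0,q_0;k,l)=B(q_0,p_0;l,k)$.

\begin{lem}\label{lem:local}
Suppose that $P$ is defined and continuous on $H=B(0,0;r,r)$ and that, for some
$\lambda>2$,
\begin{equation}\label{eq:hyp}
 \|P(z)-(\lambda p,0)\|\le0.8\,\|z\|\qquad\text{for all }z=(p,q)\in H .
\end{equation}
\begin{description}
\item[(i)] Every forward or backward orbit of $P$ contained in $H$ converges to $L$.
The only full orbit contained in $H$ is $L$.
\item[(ii)] Let $M=B(p_0,q_0;k,l)$. If $|p_0|+k<(\lambda-0.8)r$ and
$|q_0|+0.8r<l$, then $H\link{2}M$.
\end{description}
\end{lem}

\begin{proof}
(i) Along an orbit $z_n=(p_n,q_n)$ in $H$, inequality (\ref{eq:hyp}) gives
\[
 |q_{n+1}|\le0.8\|z_n\|,\qquad \lambda|p_n|\le|p_{n+1}|+0.8\|z_n\| .
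\]
Let $D=\limsup_{n\to\infty}\|z_n\|$ for a forward orbit, and $D=\sup_n\|z_n\|$ for a
full one. In both cases $D\le\max(0.8,\,1.8/\lambda)\,D$, so $D=0$. By
(\ref{eq:rev}), $R$ turns a backward orbit in $H$ into a forward one.

(ii) By (\ref{eq:hyp}) we have $\pm\alpha_M(Pz)>1$ on the edge $p=\pm r$ of $H$, and
$|\beta_M(Pz)|<1$ on all of $H$. So the functions $a=\alpha_M(Pz)-\alpha_M(w)$ and
$b=\beta_M(w)-\beta_M(Pz)$ define a link.
\end{proof}

\section{The Lyapunov orbits}\label{sec:lyap}

In this section the Lyapunov orbits are located and (\ref{eq:hyp}) is checked near
them. Objects with index $1$ lie in $\Theta_+$, and those with index $2$ lie in
$\Theta_-$. The constants are
\[
\begin{array}{c|c|c|c|c}
 i& x_i&\eta_i&\kappa_i&r_i\\ \hline
 1&0.9208034913207400196&6\cdot10^{-14}&2.5733011&3\cdot10^{-10}\\
 2&1.081929486841799903&10^{-13}&2.2817915&4\cdot10^{-10}
\end{array}
\]
Put $v_i=(1,\kappa_i)$ and $I_i=[x_i-\eta_i,x_i+\eta_i]\times\{0\}$. Let $U_i$ be the
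union of the parallelograms $t(c,r_iv_i,r_iRv_i)$ over $c\in I_i$.

\subsection{Existence of Lyapunov orbits}

\begin{lem}[computer assisted, quoted from {\cite[Lemma 5.2]{WZ}}]\label{lem:signs}
For $i=1,2$ the map $T$ is defined and continuous on $I_i$. Its $\dot x$-component is
negative at the left end of $I_i$ and positive at the right end.
\end{lem}

Consequently there is a point $L_i^*=(x_i^*,0)\in I_i$ whose image $w=T(L_i^*)$
satisfies $Rw=w$. By (\ref{eq:rev}), $T(w)=L_i^*$, so $P(L_i^*)=L_i^*$. The periodic
trajectories through these two points are the Lyapunov orbits.

\subsection{Hyperbolicity near the Lyapunov orbits}

\begin{lem}[computer assisted, quoted from {\cite[Lemma 5.3]{WZ}}]\label{lem:dp}
The map $P$ is defined on $U_1$ and $U_2$. In the coordinates $(x,\dot x)$,
\begin{align*}
 DP(U_1)&\subset\begin{pmatrix}
 [695.659,\,696.1085]&[270.3511,\,270.4973]\\
 [1789.9112,\,1791.46231]&[695.61982,\,696.12441]\end{pmatrix},\\
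 DP(U_2)&\subset\begin{pmatrix}
 [573.3983,\,573.835]&[251.3098,\,251.4675]\\
 [1308.1679,\,1309.5201]&[573.3613,\,573.848]\end{pmatrix}.
\end{align*}
\end{lem}

Near $L_i^*$ use the notation of Section~\ref{sec:c1} with $L=L_i^*$ and
$\kappa=\kappa_i$. Let $H_i=B(0,0;r_i,r_i)$. This is a symmetric h-set contained in
$U_i$.

\begin{lem}\label{lem:hyp}
Inequality (\ref{eq:hyp}) holds on $H_1$ with $\lambda=1391.8$, and on $H_2$ with
$\lambda=1147.2$.
\end{lem}

\begin{proof}
Put $\xi=x-x_i^*=p+q$ and $\zeta=\dot x/\kappa_i=p-q$, so that
$|\xi|+|\zeta|=2\|z\|$. In the coordinates $(\xi,\zeta)$ the diagonal entries of $DP$
are unchanged. The upper right entry is multiplied by $\kappa_i$ and the lower left
entry is divided by it. These two entries then lie in
\[
\begin{array}{lll}
 {[695.69,\,696.08]},&[695.56,\,696.18]&\text{for }i=1,\\
 {[573.43,\,573.80]},&[573.30,\,573.91]&\text{for }i=2.
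\end{array}
\]
So all four entries are within $0.4$ of $m$, where $m=695.9$ for $i=1$ and $m=573.6$
for $i=2$. Integrating $DP$ along the segment from $L_i^*$ to $z$ shows that $P(z)$
has coordinates
\[
 \xi'=m(\xi+\zeta)+e_1,\qquad \zeta'=m(\xi+\zeta)+e_2,\qquad |e_1|,|e_2|\le0.8\|z\| .
\]
Therefore $p'=2mp+(e_1+e_2)/2$ and $q'=(e_1-e_2)/2$. This is (\ref{eq:hyp}) with
$\lambda=2m$.
\end{proof}

In particular $L_i^*$ is the only fixed point of $P$ in $H_i\supset I_i$, so it is
the point denoted $L_i^*$ in \cite{WZ}.

\section{Existence of homo- and heteroclinic connections}\label{sec:conn}

This section proves Theorem~\ref{thm:main1}. It uses the h-sets $N_j$, $E_j$, $F_j$
of Table~\ref{tab:sets}, and two more h-sets from \cite[Section 5.2]{WZ}:
\begin{align*}
 H_1^2&=t\bigl((x_1,0),\ 2\cdot10^{-7}v_1,\ -2\cdot10^{-7}Rv_1\bigr)\subset\Theta_+,\\
 H_2^2&=t\bigl((x_2,0),\ 1.2\cdot10^{-8}v_2,\ -2.8\cdot10^{-7}Rv_2\bigr)\subset\Theta_- .
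\end{align*}
The sets $H_1^2$, $E_0$ and $F_0$ are symmetric.

\subsection{Links near the Lyapunov orbits}

The next lemma takes the place of six computer verifications.

\begin{lem}\label{lem:near}
The following links exist:
\begin{gather*}
 H_1\link{2}H_1,\qquad H_1\link{2}H_1^2,\qquad H_1^2\link{2}H_1,\\
 H_2\link{2}H_2,\qquad H_2^2\link{2}H_2,\qquad E_5\link{2}H_2 .
\end{gather*}
\end{lem}

\begin{proof}
Measure $p$ and $q$ in units of $10^{-9}$. The edges of $E_5$ are parallel to the
$(p,q)$-axes at $L_2^*$, with half-lengths $5$ and $10$. Its center has
$\xi=311.317$ and $\zeta=-309.775$, with errors below $10^{-3}$. So the center has
$p\in[0.77,0.78]$ and $q\in[310,311]$. The centers of $H_1^2$ and $H_2^2$ have
$|p|,|q|\le10^{-4}$. This gives the following table for $M=B(p_0,q_0;k,l)$.
\[
\begin{array}{c|c|c|c|c|c|c|c}
 H&M&|p_0|\le&k&(\lambda-0.8)r&|q_0|\le&0.8r&l\\ \hline
 H_1&H_1&0&0.3&417.3&0&0.24&0.3\\
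 H_1&H_1^2&10^{-4}&200&417.3&10^{-4}&0.24&200\\
 H_2&H_2&0&0.4&458.56&0&0.32&0.4\\
 H_2&RH_2^2&10^{-4}&280&458.56&10^{-4}&0.32&12\\
 H_2&RE_5&311&10&458.56&0.78&0.32&5
\end{array}
\]
Every row satisfies the two inequalities of Lemma~\ref{lem:local}(ii), so
$H\link{2}M$ in every row. Lemma~\ref{lem:mirror}, applied to the second, fourth and
fifth rows, gives the remaining links.
\end{proof}

\subsection{The connecting orbits}

\begin{lem}[computer assisted, quoted from {\cite[Lemmas 6.2, 6.4, 6.6]{WZ}}]
\label{lem:chains}
In the sense of Definition~\ref{def:cover},
\begin{gather*}
 H_1^2\Rightarrow N_0\Rightarrow N_1\Rightarrow\dots\Rightarrow N_7\Rightarrow H_2^2,\\
 F_0\Rightarrow F_1\Rightarrow\dots\Rightarrow F_4\Rightarrow H_1^2,\qquad
 E_0\Rightarrow E_1\Rightarrow\dots\Rightarrow E_5 .
\end{gather*}
\end{lem}

Lemmas~\ref{lem:cover}, \ref{lem:near} and \ref{lem:chains} give three paths of links:
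\begin{equation}\label{eq:paths}
\begin{gathered}
 H_1\link{2}H_1^2\link{1}N_0\link{1}\cdots\link{1}N_7\link{1}H_2^2\link{2}H_2,\\
 F_0\link{1}\cdots\link{1}F_4\link{1}H_1^2\link{2}H_1,\\
 E_0\link{1}\cdots\link{1}E_5\link{2}H_2 .
\end{gathered}
\end{equation}
They use $13$, $7$ and $7$ iterates of $T$. Their endpoints are symmetric, so
Lemma~\ref{lem:mirror} gives paths of the same lengths from $H_2$ to $H_1$, from
$H_1$ to $F_0$, and from $H_2$ to $E_0$. There are also the two loops
$H_i\link{2}H_i$.

Any bi-infinite concatenation of these paths and loops is followed by a trajectory,
by Theorem~\ref{thm:shadow}. This trajectory is defined for all real times. Indeed,
only finitely many h-sets occur and they are compact subsets of transversal sections,
so the time spent on one link has a positive lower bound.

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
The Lyapunov orbits were found in Section~\ref{sec:lyap}. Consider the four paths
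\[
 H_1\ \text{to}\ H_2,\qquad H_2\ \text{to}\ H_1,\qquad
 H_1\ \text{to}\ F_0\ \text{to}\ H_1,\qquad H_2\ \text{to}\ E_0\ \text{to}\ H_2 .
\]
Extend each of them by infinitely many loops at both ends, and take a trajectory that
follows it. By Lemmas~\ref{lem:hyp} and \ref{lem:local}(i), its successive returns
converge to the corresponding point $L_i^*$ at each end. By continuity of the flow,
the trajectory converges to the corresponding Lyapunov orbit.

The first two trajectories are heteroclinic. The third passes through $F_0$, in the
interior region at $x\approx-0.616$. The fourth passes through $E_0$, in the exterior
region at $x\approx-2.085$. These are the two homoclinic orbits.
\end{proof}

\section{Symbolic dynamics on four symbols}\label{sec:symb}

This section states and proves the precise form of Theorem~\ref{thm:main2}. Attach to
the symbols $S,L_1,L_2,X$ the disjoint sets
\[
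 V_S=F_0,\qquad V_{L_1}=H_1,\qquad V_{L_2}=H_2,\qquad V_X=E_0 .
\]
The allowed transitions, each in both directions, and their lengths $n$ are
\[
\begin{array}{c|ccccc}
 \text{transition}&S\leftrightarrow L_1&L_1\leftrightarrow L_1&L_1\leftrightarrow L_2
 &L_2\leftrightarrow L_2&L_2\leftrightarrow X\\ \hline
 n&7&2&13&2&9
\end{array}
\]
These are the transitions of \cite[Theorem 7.1]{WZ} and the lengths of the chains
behind it.

\begin{thm}\label{thm:symb}
Let $(\omega_j)_{j\in\ZZ}$ be a sequence of symbols in which every transition is
allowed. There is a trajectory, defined for all real times, with points
$z_j\in V_{\omega_j}$ such that
\[
 T^{\,n(\omega_j,\omega_{j+1})}(z_j)=z_{j+1}\qquad(j\in\ZZ).
\]
Moreover:
\begin{description}
\item[(a)] If $\omega$ has period $k$, one can take $z_{j+k}=z_j$, and the trajectory
is then periodic.
\item[(b)] If $\omega_j=L_i$ for all large $j$, then $z_j\to L_i^*$ as $j\to\infty$.
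The analogous statement holds as $j\to-\infty$.
\item[(c)] If $\omega_j=L_i$ for all $j$, then $z_j=L_i^*$ for all $j$.
\end{description}
All of this remains true when the length $9$ is replaced by $7$.
\end{thm}

\begin{proof}
Replace each transition by the corresponding path or loop of
Section~\ref{sec:conn}. To obtain length $9$ for $L_2\leftrightarrow X$, add one loop
at $H_2$ to the path of length $7$. Theorem~\ref{thm:shadow} gives the trajectory and
(a). Statements (b) and (c) follow from Lemmas~\ref{lem:hyp} and
\ref{lem:local}(i).
\end{proof}

\section{Numerical aspects of the proof}\label{sec:num}

This section records the data on which the quoted lemmas depend.
Table~\ref{tab:sets} lists the h-sets of \cite[Section 6]{WZ}.

\begin{table}[htbp]
\centering\scriptsize
\begin{tabular}{c|c|l|l|c|c}
 set&$\Theta$&$x$-coordinate of $c$&$\dot x$-coordinate of $c$&$10^7s$&$\gamma$\\ \hline
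 $N_0$&$-$&$0.9522928423486199945$&$1.23\cdot10^{-5}$&$(-40,145)$&$1/10$\\
 $N_1$&$+$&$0.921005737890425169$&$0.0005205932817646883714$&$(-4.5,35/3)$&$1/10$\\
 $N_2$&$-$&$0.957916338594066441$&$0.02191497366476494527$&$(-1.2,2.92)$&$1$\\
 $N_3$&$+$&$1.030069865952822683$&$0.00330658676251664686$&$(-1.05,2.92)$&$1$\\
 $N_4$&$-$&$0.967306682018305608$&$0.003703230165036550462$&$(-1,2.9)$&$1/2$\\
 $N_5$&$+$&$1.040628850444842879$&$0.02317063455298806404$&$(-1.44,5.8)$&$1/6$\\
 $N_6$&$-$&$1.081670357450509545$&$0.0005918226490172379421$&$(-1.625,3.75)$&$1/2$\\
 $N_7$&$+$&$1.046819673646057103$&$2.13365065043902489\cdot10^{-5}$&$(-8.3,29)$&$1/5$\\ \hline
 $E_0$&$+$&$-2.08509704964865536$&$0$&$(-1,0.3)$&$1$\\
 $E_1$&$-$&$1.160261327316386816$&$-0.1812035059427922688$&$(1,0.8)$&$4$\\
 $E_2$&$+$&$1.059527808809695232$&$-0.03871458787165545984$&$(-3,8.1)$&$1/10$\\
 $E_3$&$-$&$1.082284499686768768$&$-0.0008090412116073312256$&$(-1,2.3)$&$1/4$\\
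 $E_4$&$+$&$1.046834433386131072$&$-2.957990840481726976\cdot10^{-5}$&$(-1,3.5)$&$1/4$\\
 $E_5$&$-$&$1.081929798158888576$&$-7.068412578518833152\cdot10^{-7}$&$(-0.1,\kappa_2/10)$&$1/2$\\ \hline
 $F_0$&$-$&$-0.6160415155975000064$&$0$&$(-1,2.5)$&$1$\\
 $F_1$&$+$&$0.8466850372287604736$&$0.1756375376424676608$&$(1,0.92)$&$2.2$\\
 $F_2$&$-$&$0.9479369578487498752$&$0.01522141990729746432$&$(-0.25,0.825)$&$1/5$\\
 $F_3$&$+$&$0.9206761120035876864$&$0.00032764933375860776$&$(-1,2.6)$&$1/6$\\
 $F_4$&$-$&$0.9522842589493516288$&$0.000010481398192083$&$(-1,3.7)$&$1/6$
\end{tabular}
\caption{The h-sets $t(c,u,s)$, where $u=-\gamma Rs$.}\label{tab:sets}
\end{table}

The proof uses four signs (Lemma~\ref{lem:signs}), two derivative enclosures
(Lemma~\ref{lem:dp}) and 19 covering relations (Lemma~\ref{lem:chains}), including
the fact that the maps are defined on the sets concerned. Their verification is
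described in \cite[Section 8]{WZ} and is not simplified here.

The computations that are not used are the four relations of \cite[Lemma 5.6]{WZ},
the relation from $H_1^2$ to $H_1$ in the proof of \cite[Theorem 6.7]{WZ}, and the
relation from $E_5$ to $H_2^2$ in \cite[Lemma 6.4]{WZ}. None of them enters the
verification of the three quoted lemmas.

The stable half-length of $H_2^2$ is printed as $2.8\cdot10^{-7}$ in its definition
in \cite{WZ}, and as $2.8\cdot10^{-8}$ in Section 8.4 there. Lemma~\ref{lem:near}
holds for either value.

\section{Concluding remarks}

As in \cite{WZ}, nothing is claimed about transversality of the invariant manifolds,
or about uniqueness of the orbit with a given nonconstant itinerary.

A proof without a computer would have to replace the three quoted lemmas. The area
arguments of \cite{LS} suggest a route to the homoclinic orbits. At $C=3.03$ this
route would need explicit control of both necks, and the heteroclinic orbits would
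still require an orbit passing from one neck to the other. I have not obtained these
estimates.

\end{document}
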